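\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cT{{\mathcal T}}
\newcommand\Sh{{\check S}}
\newcommand\dir{{\mathsf d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

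\title{The lifting problem for Hardy-Toeplitz $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every bounded symmetric domain $D$ we determine which homeomorphisms of the Shilov boundary are induced by automorphisms of the Hardy-Toeplitz algebra $\cT(D)$, or of its stabilization. When $D$ is irreducible of rank at least two they are the boundary values of the biholomorphisms of $D$, with one family of exceptions: for the $p\times q$ matrix ball with $p-q$ odd the antiholomorphic automorphisms lift as well. We also show that the spectrum of $\cT(D)$, as a topological space, determines $D$.
\end{abstract}

\section*{Introduction}

Consider a bounded symmetric domain $D$, its Shilov boundary $\Sh(D)$, and the $C^*$-algebra $\cT(D)$ generated by the Toeplitz operators with continuous symbol on the Hardy space $H^2(\Sh(D))$. The representation theory of $\cT(D)$ was worked out by Upmeier \cite{up-alg,up-bk}. In particular its characters are the points of $\Sh(D)$, so an automorphism of $\cT(D)$ induces a homeomorphism of $\Sh(D)$. We say that such a homeomorphism {\it lifts}, and the {\it lifting problem} asks which ones do.

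For the disk the answer, due to Brown, Douglas and Fillmore \cite{bdf}, is the orientation-preserving homeomorphisms. The same holds for Euclidean balls, and the bidisk has also been treated; see \cite[\S 3]{chi} for these results and their sources. Chirvasitu \cite{chi} proved that the stable isomorphism class of $\cT(D)$ determines $D$, that liftable homeomorphisms permute the irreducible factors, and that an automorphism fixing all characters fixes the whole spectrum. That paper solves the lifting problem for products of balls and records it as open for general irreducible domains.

Our first result sharpens the reconstruction theorem.

\begin{theorem}[Theorem \ref{th:spec}]
If the spectra of $\cT(D)$ and $\cT(D')$ are homeomorphic then $D\cong D'$. If $D$ is irreducible of rank at least two, every such homeomorphism comes from a holomorphic or antiholomorphic bijection $D\to D'$.
\end{theorem}

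For irreducible domains the first assertion also follows from \cite{chi2}, where they are recovered from their Shilov boundaries. As observed there, reducible domains cannot be so recovered.

The main result solves the lifting problem for all domains. We write $I_{p,q}$ for the unit ball of the complex $p\times q$ matrices.

\begin{theorem}[Theorem \ref{th:main}]
Let $D=D_1\times\cdots\times D_s$ with the $D_i$ irreducible. A homeomorphism of $\Sh(D)$ lifts to $\cT(D)$ if and only if it lifts to the stabilization of $\cT(D)$, if and only if it is a permutation of isomorphic factors composed with a product $h_1\times\cdots\times h_s$, where $h_i$ is
\begin{itemize}
\item an orientation-preserving homeomorphism of the sphere $\Sh(D_i)$, if $D_i$ has rank one;
\item the boundary value of a holomorphic or antiholomorphic automorphism, if $D_i\cong I_{p,q}$ with $p,q\ge2$ and $p-q$ odd;
\item the boundary value of a holomorphic automorphism, in all other cases.
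\end{itemize}
\end{theorem}

For an irreducible domain of higher rank the liftable homeomorphisms thus form a finite-dimensional Lie group. The exceptional domains are those all of whose faces have even complex dimension.

The rigidity comes from reading the Tits building of $D$ off the spectrum and applying Tits' theorem on isomorphisms of buildings \cite{tits}, as Mostow does in \cite{mos}. Order automorphisms of partial isometries in $M_n(\bC)$, which are the tripotents of $I_{n,n}$, have recently been studied directly in \cite{jj}. Most of our work goes into showing that complex conjugation does lift in the exceptional cases. We build the lift one layer of the spectrum at a time, using a Brown-Douglas-Fillmore theorem for families. The construction is not explicit, and we do not describe the automorphisms that act trivially on the spectrum.

Section \ref{se:prel} fixes notation and states the results we quote. Section \ref{se:spec} classifies homeomorphisms of spectra. In Section \ref{se:k} we show that $\cT(D)$ has the $K$-theory of a point, and Section \ref{se:fam} contains the uniqueness theorem for families of extensions. These are combined in Section \ref{se:lift}. Appendix \ref{se:a} lists the faces of rank one.

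\section{Preliminaries}\label{se:prel}

\subsection{Bounded symmetric domains}\label{subse:bdd}

We realize $D$ as the open unit ball, for the spectral norm $\|\cdot\|$, of a positive Hermitian Jordan triple system $V$. The group $G$ is the identity component of the automorphism group of $D$, and $K$ is the stabilizer of $0$. We give $V$ the $K$-invariant inner product for which primitive tripotents have length one.

Let $X=X(D)$ be the set of tripotents, including $0$, and $X_k$ the manifold of those of rank $k$. If $r$ is the rank of $D$ then $X_r=\Sh(D)$. For $e\in X$ let $V_0(e)$ be its Peirce $0$-space, which is orthogonal to $e$, and put
\[
D_e=D\cap V_0(e),\qquad \Sh_e=\Sh(D_e),\qquad F_e=e+D_e .
\]
We write $e\le f$ when $f-e$ is a tripotent in $V_0(e)$. The following facts can be found in \cite[\S\S 3--6, 9]{loos}; for the last see also \cite[Chapter III, \S3]{amrt}.

\begin{enumerate}[(D1)]
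\item The {\it faces} $F_e$ partition $\overline D$, and $\overline{F_e}=\bigcup_{f\ge e}F_f$. Holomorphic and antiholomorphic bijections between domains extend to homeomorphisms of the closures which map faces onto faces.
\item For $w\in\overline D$ we have $\re\langle w,e\rangle\le\langle e,e\rangle$, with equality exactly when $w\in\overline{F_e}$.
\item Each $z\ne0$ is uniquely $\sum\lambda_ie_i$ with distinct $\lambda_i>0$ and orthogonal non-zero tripotents $e_i$. Its {\it support} $s(z)=\sum e_i$ depends continuously on $z$ as long as the rank of $s(z)$ is fixed.
\item If $D$ is irreducible then $K$ is transitive on each $X_k$, and $D_e$ is irreducible of rank $r-k$ for $e\in X_k$ (a point if $k=r$).
\item If $D$ is irreducible, the Lie algebra of $G$ is absolutely simple of real rank $r$. Sending $e$ to the stabilizer $N(F_e)\subset G$ is a bijection from $X\setminus\{0\}$ onto the maximal proper parabolic subgroups. It identifies the complex of chains in $X\setminus\{0\}$ with the Tits building of $G$.
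\end{enumerate}
Every $V$ has a real form, and hence an antilinear involution $\theta$ preserving $D$. For $I_{p,q}$ we take entrywise conjugation.

\subsection{Toeplitz algebras}\label{subse:toep}

The Hardy space $H^2(\Sh(D))$ is the closure of the polynomials in $L^2(\Sh(D),\mu)$, where $\mu$ is the $K$-invariant probability measure. For $g\in C(\Sh(D))$, $T_g$ is the compression of multiplication by $g$ to $H^2$. We write $\cK$ for compact operators, and set $\cT(\text{point})=\bC$.

\begin{theorem}[{\cite[\S3]{up-alg}}]\label{th:up}
Let $D$ be irreducible of rank $r$.
\begin{enumerate}[(1)]
\item For $e\in X$ there is an irreducible representation $\sigma_e$ of $\cT(D)$ on $H^2(\Sh_e)$ with $\sigma_e(T_g)=T_{g(e+\cdot)}$. Its image is $\cT(D_e)$. The $\sigma_e$ are mutually inequivalent and exhaust the spectrum.
\item Put $\cI_k=\bigcap_{\operatorname{rank}e>k}\ker\sigma_e$, so that $\cI_{-1}=0$ and $\cI_r=\cT(D)$. Then $\cI_0=\cK(H^2)$, and the $\sigma_e$, $e\in X_k$, identify $\cI_k/\cI_{k-1}$ with the continuous sections of the bundle $e\mapsto\cK(H^2(\Sh_e))$ over $X_k$.
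\end{enumerate}
\end{theorem}

The bundle structure is as follows. Fix $e_0\in X_k$ and choose locally a continuous map $e\mapsto\gamma(e)\in K$ with $\gamma(e)e_0=e$. Then $\gamma(e)$ identifies $V_0(e)$, $H^2(\Sh_e)$ and $\cT(D_e)$ with the corresponding objects at $e_0$. In these trivializations $e\mapsto\sigma_e(a)$ is norm continuous for every $a\in\cT(D)$, because that is clear for $a=T_g$.

The algebra $\cT(D)$ is separable and of type I. For a product, $\cT(\prod D_i)=\bigotimes\cT(D_i)$, and its spectrum is the product of the spectra, with $\sigma_e=\bigotimes\sigma_{e_i}$. We therefore always identify the spectrum with $X(D)$, and call the resulting topology {\it spectral}.

For $z\in V$ let
\[
g_z(w)=\max_{v\in\overline D}\re\langle v,z\rangle-\re\langle w,z\rangle .
\]

\begin{lemma}\label{le:order}
\begin{enumerate}[(1)]
\item For $z\neq0$, we have $\sigma_f(T_{g_z})=0$ if and only if $f\ge s(z)$.
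\item $\ker\sigma_e\subseteq\ker\sigma_f$ if and only if $e\le f$.
\item An order isomorphism $X(D)\to X(D')$ is determined by its restriction to $\Sh(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (D3), $z=\sum t_ic_i$ with $t_i>0$ and tripotents $c_1<\dots<c_m=s(z)$. By (D2) the zero set of $g_z$ in $\overline D$ is then $\overline{F_{s(z)}}$. If $f\ge s(z)$ the symbol $g_z(f+\cdot)$ therefore vanishes on $\Sh_f$. Conversely, $\langle\sigma_f(T_{g_z})1,1\rangle=g_z(f)$, which is zero only if $f\ge s(z)$.

(2) If $e\le f$ then $\sigma_f$ is $\sigma_e$ followed by the representation $\sigma_{f-e}$ of $\cT(D_e)$. For the converse apply (1) to $z=e$.

(3) The maximal elements above $e$ form the compact set $e+\Sh_e$, whose center of symmetry is $e$.
\end{proof}

Part (3) recovers \cite[Theorem 4.1]{chi}.

We also need the algebra $\cT^-(D)$ generated by the compressions $T^-_g$ of the multiplication operators to the {\it conjugate} Hardy space $\overline{H^2}\subset L^2$. Pointwise conjugation on $L^2$ gives an antilinear $*$-isomorphism $\cT(D)\to\cT^-(D)$ with $T_g\mapsto T^-_{\bar g}$. So everything above holds for $\cT^-(D)$, with representations $\sigma^-_e(T^-_g)=T^-_{g(e+\cdot)}$ and ideals $\cI_k^-$.

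\subsection{Parametrized $KK$-theory}

Let $Y$ be a compact manifold and $KK_Y$ Kasparov's group $\mathcal RKK(Y;-,-)$ \cite{kas}. We write $\cL(\cH)$ and $\cK(\cH)$ for the adjointable and compact operators on a Hilbert $C(Y)$-module, and $\cH_Y$ for the standard module. Let $Q,Q'$ be separable nuclear continuous $C(Y)$-algebras.

\begin{enumerate}[(K1)]
\item \cite[Theorem 1.6 and subsequent remarks]{bla} The group $KK^1_Y(Q,C(Y))$ consists of the $C(Y)$-linear morphisms $Q\to\cL(\cH_Y)/\cK(\cH_Y)$, up to unitary equivalence and addition of morphisms that lift to $C(Y)$-linear representations on $\cH_Y$. As usual, the pairing with $K_*(Q)$ gives the boundary maps of the extension.
\item \cite[Theorem 1.1]{dad} An element of $KK_Y(Q,Q')$ is invertible if each of its fibers is.
\item \cite{mingo} An operator on $\cH_Y$ which is unitary modulo compacts and has index $0\in K^0(Y)$ is a compact perturbation of a unitary.
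\end{enumerate}
Separable type I algebras satisfy the universal coefficient theorem, so a $KK$-element between two of them is invertible as soon as it is bijective on $K$-theory \cite{rs}.

\section{Homeomorphisms of spectra}\label{se:spec}

\begin{theorem}\label{th:spec}
Let $D=\prod_{i=1}^sD_i$ and $D'=\prod_{i=1}^{s'}D'_i$ have irreducible factors. A map $h:X(D)\to X(D')$ is a homeomorphism for the spectral topologies if and only if $s=s'$ and, after renumbering the $D_i'$, we have $D_i\cong D_i'$ and $h=\prod h_i$, where
\begin{enumerate}[(a)]
\item if $D_i$ has rank one, $h_i$ fixes $0$ and restricts to a homeomorphism $\Sh(D_i)\to\Sh(D_i')$;
\item otherwise $h_i$ is the map on faces induced by a holomorphic or antiholomorphic bijection $D_i\to D_i'$.
\end{enumerate}
\end{theorem}

We first record the standard source of isomorphisms.

\begin{lemma}\label{le:hol}
The boundary value of a biholomorphism $\gamma:D\to D'$ is induced by an isomorphism $\cT(D)\to\cT(D')$. That of $\theta$ is induced by an antilinear $*$-automorphism of $\cT(D)$.
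\end{lemma}
\begin{proof}
By \cite{kor}, $\gamma_*\mu=|k|^2\mu'$, where $k$ is the normalized Szeg\H o kernel of $D'$ at $\gamma(0)$. The functions $k^{\pm1}$ and the maps $\gamma^{\pm1}$ are holomorphic near the closed domains. So $\xi\mapsto k\cdot(\xi\circ\gamma^{-1})$ is a unitary between the $L^2$ spaces which matches the Hardy spaces. It conjugates $T_g$ to $T_{g\circ\gamma^{-1}}$. Likewise the antiunitary $\xi\mapsto\overline{\xi\circ\theta}$ of $H^2$ conjugates $T_g$ to $T_{\overline{g\circ\theta}}$.
\end{proof}

\begin{proposition}\label{pr:tits}
If $D,D'$ are irreducible of rank at least two, every order isomorphism $h:X(D)\to X(D')$ is induced by a holomorphic or antiholomorphic bijection $D\to D'$.
\end{proposition}
\begin{proof}
By (D5), $h$ is an isomorphism between the buildings of $G$ and $G'$. According to \cite[Theorem 5.8]{tits}, an isomorphism between the buildings of adjoint absolutely simple groups of relative rank at least two, over fields of characteristic zero, is induced by a field isomorphism and an isomorphism of algebraic groups. The field $\bR$ has no non-trivial automorphisms, so we obtain an isomorphism of Lie groups $\beta:G\to G'$ with $\beta(N(F_e))=N(F_{h(e)})$.

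The maximal compact subgroup $\beta(K)$ is the stabilizer of a point of $D'$. This gives a $\beta$-equivariant diffeomorphism $\gamma:D\to D'$. An irreducible domain has only two invariant complex structures, conjugate to one another, so $\gamma$ is holomorphic or antiholomorphic. Finally $N(\gamma F_e)=\beta(N(F_e))=N(F_{h(e)})$, whence $\gamma F_e=F_{h(e)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spec}]
The maps in (b) are homeomorphisms by Lemmas \ref{le:hol} and \ref{le:order}(3). So are those in (a), since in rank one the non-empty open sets are the sets $\{0\}\cup U$ with $U$ open in the sphere.

Conversely let $h$ be a homeomorphism. By Lemma \ref{le:order}(2) it is an order isomorphism, so it preserves {\it atoms}, the minimal non-zero elements. Regard each $X(D_i)$ as a subspace of $X(D)$ by setting the other coordinates equal to $0$. It is open, since $\{0\}$ is open in every factor. The atoms of $X(D)$ form the disjoint union of the connected manifolds $X_1(D_i)$, which are thus the components of the space of atoms. Hence $s=s'$, and we can renumber so that $h(X_1(D_i))=X_1(D_i')$.

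An element belongs to $X(D_i)$ exactly when all atoms below it lie in $X_1(D_i)$. So $h$ restricts to homeomorphisms $h_i:X(D_i)\to X(D_i')$. Every tripotent is the supremum of its $s$ components, and therefore $h=\prod h_i$.

Each $h_i$ preserves lengths of chains, so $D_i$ and $D_i'$ have equal rank. In rank one $h_i$ restricts to a homeomorphism of spheres, and the balls have equal dimension. In higher rank apply Proposition \ref{pr:tits}; composing with $\theta$ if necessary shows $D_i\cong D_i'$.
\end{proof}

\section{The $K$-theory of Toeplitz algebras}\label{se:k}

In this section $D$ is irreducible, of complex dimension $n\ge1$.

\begin{theorem}\label{th:k}
The inclusion $\bC\to\cT(D)$ is a $KK$-equivalence. For $Q=\cT(D)/\cK$ we have $K_0(Q)=\bZ[1]\cong\bZ$, and the index map $K_1(Q)\to\bZ$ is bijective.
\end{theorem}

Related results are Upmeier's computation of the index maps between consecutive layers \cite{up-ind}, and the vanishing of the $K$-theory of Wiener-Hopf algebras of polyhedral cones \cite{all} and of symmetric cones \cite{sun}. The proof below does not depend on these.

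We use the Dirac operator of the coordinate multiplications, in the sense of \cite{arv-dir}. Let $\Lambda=\Lambda^*V$, graded by parity, and let $\varepsilon(w)$ be exterior multiplication by $w$. The operators $c(w)=\varepsilon(w)+\varepsilon(w)^*$ are odd and self-adjoint, and satisfy $c(v)c(w)+c(w)c(v)=2\re\langle v,w\rangle$. Taking $c$ as a matrix symbol gives odd self-adjoint elements
\[
\dir=T_c\in\cT(D)\otimes\End\Lambda,\qquad \dir^-=T^-_c\in\cT^-(D)\otimes\End\Lambda .
\]

\begin{lemma}\label{le:dirac}
\begin{enumerate}[(1)]
\item The class $x$ of $\dir$ in $Q\otimes\End\Lambda$ satisfies
\begin{equation}\label{eq:anti}
x\,c(f)+c(f)\,x-2\langle f,f\rangle\in\ker\sigma_f\otimes\End\Lambda\qquad\text{for all }f\in X\setminus\{0\}.
\end{equation}
Every self-adjoint $x\in Q\otimes\End\Lambda$ satisfying \eqref{eq:anti} is invertible. The same statements hold for $\dir^-$, $\cT^-(D)/\cK$ and $\sigma_f^-$.
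\item The kernel of $\dir$ is $1\otimes\Lambda^nV$, and that of $\dir^-$ is $1\otimes\Lambda^0V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The operator $\sigma_f(\dir)$ has symbol $w\mapsto c(f)+c(w)$ on $\Sh_f$, and $w\perp f$ there. This proves \eqref{eq:anti}. If $x$ is self-adjoint and satisfies \eqref{eq:anti}, then
\[
\langle f,f\rangle\|\xi\|^2=\re\langle\sigma_f(x)\xi,c(f)\xi\rangle\le\langle f,f\rangle^{1/2}\|\sigma_f(x)\xi\|\,\|\xi\|.
\]
So $x$ is invertible in every irreducible representation, and hence invertible. Nothing changes for the conjugate algebra.

(2) In orthonormal coordinates $\dir=\partial+\partial^*$, where $\partial=\sum_jT_{w_j}\otimes\varepsilon_j$ has square zero. Let $P_m$ denote the homogeneous polynomials of degree $m$. Then $H^2\otimes\Lambda$ is the orthogonal sum, over $m\in\bZ$, of the finite-dimensional complexes $\bigoplus_jP_{m+j}\otimes\Lambda^j$. On each of them the kernel of $\dir$ is isomorphic to the cohomology of $\partial$. Together they form the Koszul complex of the regular sequence $w_1,\dots,w_n$ in the polynomial ring, whose cohomology is just $P_0\otimes\Lambda^n$.

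Similarly $\dir^-=\delta+\delta^*$, where $\delta=\sum_jT^-_{\bar w_j}\otimes\varepsilon_j^*$ is the homological Koszul differential on the antiholomorphic polynomials. Its homology is just $\overline{P_0}\otimes\Lambda^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:k}]
We induct on the rank, the first assertion being trivial for a point. Let $\Sigma=\partial D\cong\bS^{2n-1}$, and let $B$ be the quotient of $C(\Sigma)\otimes\cT(D)$ by the ideal generated by the continuous function $z\mapsto T_{g_z}$. By Lemma \ref{le:order} the spectrum of $B$ is
\[
W=\{(z,f)\in\Sigma\times X:\ f\ge s(z)\},
\]
and its fiber over $z\in\Sigma$ is $\cT(D)/\ker\sigma_{s(z)}=\cT(D_{s(z)})$. Since $s(z)\neq0$, we have unital morphisms
\[
C(\Sigma)\xrightarrow{\ i\ }B\xleftarrow{\ j\ }Q .
\]

{\bf Step 1: $i$ is bijective on $K$-theory.} The sets $\{z:\operatorname{rank}s(z)\le k\}$ are closed. By (D3) we can refine them to a finite filtration of $\Sigma$ by closed sets, such that $s$ maps each successive difference $\Omega$ continuously into one of the trivializing sets of \S\ref{subse:toep}. The subquotient of $B$ over $\Omega$ is then $C_0(\Omega)\otimes\cT(D_e)$ for some $e\ne0$, and $i$ induces the inclusion of $C_0(\Omega)\otimes1$. This is a $KK$-equivalence by the inductive hypothesis. The five lemma gives the claim.

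{\bf Step 2: $j$ is bijective on $K$-theory.} Filter $Q$ by the $\cI_k/\cI_0$, and $B$ by the images of the $C(\Sigma)\otimes\cI_k$. Put $W_k=W\cap(\Sigma\times X_k)$. On the $k^{th}$ subquotients, $1\le k\le r$, the map $j$ pulls back sections of the bundle $\cK(H^2(\Sh_f))$ along the projection $W_k\to X_k$. That projection has the section $f\mapsto(f,f)$, onto which
\[
(z,f)\mapsto((1-t)z+tf,\,f),\qquad 0\le t\le1,
\]
is a fiberwise deformation retraction. Indeed, if $z=\sum\lambda_ie_i$ with $\max\lambda_i=1$, then
\[
(1-t)z+tf=\sum((1-t)\lambda_i+t)e_i+t(f-s(z))
\]
has norm one and support at most $f$. So $j$ is a homotopy equivalence on each subquotient, and the five lemma applies again.

{\bf Step 3: conclusion.} We now know that $K_0(Q)=\bZ[1]\cong\bZ$ and $K_1(Q)\cong\bZ$. By Lemma \ref{le:dirac} the even-to-odd part of $\dir$ is a square matrix over $\cT(D)$ which is Fredholm of index $\pm1$. The index map is therefore onto, and so bijective. The six-term sequence gives $K_1(\cT(D))=0$ and $K_0(\cT(D))=\bZ[1]\cong\bZ$.
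\end{proof}

\section{Families of extensions}\label{se:fam}

\begin{definition}
A {\it family of extensions} over a compact manifold $Y$ is a pair $(\cH,E)$, consisting of the Hilbert module $\cH$ and the algebra $E\subset\cL(\cH)$ of continuous sections of a locally trivial bundle with fiber $(H,E_0)$. Here $H$ is a separable infinite-dimensional Hilbert space and $E_0\subset\cB(H)$ is a unital separable type I algebra containing $\cK(H)$.

We write $Q=E/\cK(\cH)$, $\tau:Q\to\cL(\cH)/\cK(\cH)$ for the inclusion, and $\ind_{\cH}:K_1(Q)\to K^0(Y)$ for the index map.
\end{definition}

Note that $\cH\cong\cH_Y$ by \cite[10.8.7]{dix}.

\begin{proposition}\label{pr:bdf}
Let $(\cH,E)$ and $(\cH',E')$ be families of extensions over $Y$, and $\varphi:Q\to Q'$ a $C(Y)$-linear isomorphism. Suppose that there is a $\kappa\in K_1(Q)$ such that
\begin{enumerate}[(a)]
\item for each $y\in Y$, the groups $K_0(Q_y)$ and $K_1(Q_y)$ are infinite cyclic, generated by $[1]$ and $\kappa_y$;
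\item $\ind_{\cH}\kappa=\ind_{\cH'}\varphi_*\kappa$.
\end{enumerate}
Then $\varphi$ is induced by a $C(Y)$-linear isomorphism $E\to E'$ carrying $\cK(\cH)$ onto $\cK(\cH')$.
\end{proposition}

The proof requires a version of Voiculescu's absorption theorem. Such results go back to \cite{ppv,kas-st}, and a $C(Y)$-linear one for purely infinite fibers is in \cite[\S2]{bla}. We adapt the usual argument \cite{arv,kas-st} to our setting.

\begin{lemma}\label{le:abs}
Let $(\cH,E)$ be a family of extensions, and $\rho$ a unital $C(Y)$-linear representation of $Q$ on a countably generated Hilbert $C(Y)$-module $\cF$. Then some unitary $\cH\oplus\cF\to\cH$ intertwines $\tau\oplus\rho$ and $\tau$ modulo compacts.
\end{lemma}
\begin{proof}
{\bf Step 1.} Let $\psi:E\to M_m(C(Y))$ be $C(Y)$-linear and completely positive, and zero on $\cK(\cH)$. We claim that for finite sets $\Phi\subset E$, $\Xi\subset\cH$ and for $\epsilon>0$ there is a $v\in\cL(C(Y)^m,\cH)$ with
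\[
\|v^*av-\psi(a)\|<\epsilon\quad(a\in\Phi),\qquad\|v^*\xi\|<\epsilon\quad(\xi\in\Xi).
\]
Cover $Y$ by finitely many open sets $U_i\ni y_i$, with closures inside trivializing sets, on which the norm continuous functions $a(y)$ and $\psi(a)(y)$, $a\in\Phi$, vary by less than $\delta$. Let $(\chi_i)$ be a subordinate partition of unity. The map $\psi_{y_i}:E_0\to M_m$ annihilates $\cK(H)$. By the matrix form of Glimm's lemma \cite{arv}, there are operators $v_{i,l}:\bC^m\to H$ of norm at most $\|\psi\|^{1/2}$ such that, as $l\to\infty$,
\[
v_{i,l}^*\to0\text{ strongly},\qquad v_{i,l}^*bv_{i,l}\to\psi_{y_i}(b)\quad(b\in E_0).
\]
Put $w_{i,l}=\chi_i^{1/2}v_{i,l}\in\cL(C(Y)^m,\cH)$. Every $\xi\in\cH$ has compact range over $\overline{U_i}$, so $\|w_{i,l}^*\xi\|\to0$.

Choose $l_1,l_2,\dots$ successively so large that $w_{i,l_i}^*$ nearly annihilates $\Xi$, as well as the columns of $aw_{j,l_j}$ and $a^*w_{j,l_j}$ for $j<i$ and $a\in\Phi$. Set $v=\sum_iw_{i,l_i}$. The cross terms of $v^*av$ are then as small as we wish. For large $l_i$ the sum of the diagonal terms, $\sum_i\chi_i(y)v_{i,l_i}^*a(y)v_{i,l_i}$, is within $(\|\psi\|+2)\delta$ of $\psi(a)(y)$. This proves the claim.

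{\bf Step 2.} Let $\pi$ be the sum of countably many copies of $\rho$, regarded as a representation of $E$ on $\cF^\infty$. A quasicentral approximate unit provides positive $d_l\in\cK(\cF^\infty)$ such that $\sum d_l^2=1$ strictly and $\pi(a)-\sum d_l\pi(a)d_l$ is compact for all $a$. By the stabilization theorem, each map $d_l\pi(\cdot)d_l$ is a norm limit of maps $u^*\psi(\cdot)u$, with $\psi$ as in Step 1 and $u\in\cK(\cF^\infty,C(Y)^m)$.

Fix dense sequences $(a_j)$ in $E$, with $a_1=1$, and $(\xi_j)$ in $\cH$. By Step 1 we can choose $v_l\in\cK(\cF^\infty,\cH)$ recursively so that, for $j\le l$ and $l'<l$, each of
\[
v_l^*a_jv_l-d_l\pi(a_j)d_l,\qquad v_l^*a_jv_{l'},\qquad v_l^*a_j^*v_{l'},\qquad v_l^*\xi_j
\]
has norm less than $8^{-l}$. The estimates for $j=1$ show that $v=\sum v_l$ has bounded partial sums and converges strongly, and the last estimate does the same for the adjoints. Moreover $\|v^*v-1\|<1$, and $v^*av-\pi(a)$ is compact for all $a\in E$.

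Replacing $v$ by $v(v^*v)^{-1/2}$, we may assume that it is an isometry. Expanding $(av-v\pi(a))^*(av-v\pi(a))$ shows that $av-v\pi(a)$ is compact. So modulo compacts $\tau$ has the summand $\rho^\infty$, which is unitarily equivalent to $\rho^\infty\oplus\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bdf}]
The classes $[1]$ and $\kappa$ define an element of $KK_Y(C(Y)\otimes(\bC\oplus C_0(\bR)),Q)$. It is invertible by (a) and (K2). Pairing with $[1]$ and $\kappa$ therefore gives bijections
\begin{equation}\label{eq:pair}
KK_Y^i(Q,C(Y))\to K^i(Y)\oplus K^{i+1}(Y),\qquad i\in\bZ/2.
\end{equation}
Let $\tau''=\tau'\circ\varphi$. The classes of $\tau$ and $\tau''$ pair trivially with $[1]$, because the unit lifts to a projection. By (b) they agree on $\kappa$. So they are equal.

By (K1) there are $C(Y)$-linear representations $\rho,\rho'$ of $Q$ and a unitary intertwining $\tau\oplus\rho$ with $\tau''\oplus\rho'$ modulo compacts. Compressing by the images of $1\in Q$, we may assume that $\rho,\rho'$ are unital, at the price of having an intertwiner
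\[
U:\cH\oplus\cF\to\cH'\oplus\cF'
\]
which is only unitary modulo compacts.

By \eqref{eq:pair} with $i=0$, some class in $KK_Y(Q,C(Y))$ pairs with $[1]$ to give $-\ind U$. It is represented by two unital $C(Y)$-linear representations and an operator of index $-\ind U$ which, modulo compacts, is a unitary intertwining them. After adding these to $\rho$, $\rho'$ and $U$ we have $\ind U=0$.

Now apply Lemma \ref{le:abs} to both families, using $\rho'\circ\varphi^{-1}$ for the second. We get an operator $\cH\to\cH'$ of index zero which, modulo compacts, is a unitary intertwining $\tau$ and $\tau''$. By (K3) it can be taken to be unitary, and conjugation by it is the required isomorphism.
\end{proof}

\section{Lifting homeomorphisms}\label{se:lift}

An isomorphism $\alpha:\cT(D)\to\cT(D')$ {\it lifts} a homeomorphism $h:\Sh(D)\to\Sh(D')$ if $\alpha(\ker\sigma_u)=\ker\sigma_{h(u)}$ for all $u\in\Sh(D)$. The same term applies to isomorphisms of the stabilizations. Spheres are oriented as boundaries of complex balls.

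\begin{theorem}\label{th:main}
Let $D=\prod_{i=1}^sD_i$ and $D'=\prod_{i=1}^{s'}D_i'$ have irreducible factors. For a homeomorphism $h:\Sh(D)\to\Sh(D')$ the following are equivalent.
\begin{enumerate}[(1)]
\item $h$ lifts to an isomorphism $\cT(D)\to\cT(D')$.
\item $h$ lifts to an isomorphism $\cT(D)\otimes\cK\to\cT(D')\otimes\cK$.
\item We have $s=s'$ and, after renumbering the $D_i'$, $D_i\cong D_i'$ and $h=\prod h_i$, where for each $i$ one of the following holds:
\begin{enumerate}[(a)]
\item $D_i$ has rank one and $h_i$ preserves orientation;
\item $h_i$ is the boundary value of a biholomorphism $D_i\to D_i'$;
\item $D_i\cong I_{p,q}$ with $p-q$ odd, and $h_i$ is the boundary value of an antiholomorphic bijection $D_i\to D_i'$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The rank-one case is known (see \cite[Lemma 3.7]{chi} and the references there). We include a proof, since it is now short.

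\begin{lemma}\label{le:ball}
Let $D$ be the ball in $\bC^m$. A homeomorphism $h$ of $\bS^{2m-1}$ lifts to $\cT(D)$ if and only if it lifts to $\cT(D)\otimes\cK$, if and only if it has degree one.
\end{lemma}
\begin{proof}
Here $Q=C(\bS^{2m-1})$, and $h$ acts on $K_1(Q)\cong\bZ$ by its degree. If the degree is one, Proposition \ref{pr:bdf} applies with $Y$ a point.

Suppose that $\alpha$ lifts $h$ to $\cT(D)\otimes\cK$. On $Q\otimes\cK$ it acts as $g\mapsto g\circ h^{-1}$, followed by a $Q$-linear automorphism. The latter is implemented by a multiplier unitary, because $H^2(\bS^{2m-1},\bZ)=0$, so it is trivial on $K$-theory. Also $\alpha$ is trivial on $K_0(\cI_0\otimes\cK)=\bZ$. The index map is natural and injective, so $\deg h=1$.
\end{proof}

\begin{proposition}\label{pr:conj}
Let $D=I_{p,q}$ with $p>q$ and $p-q$ odd. There is an isomorphism $\cT(D)\to\cT^-(D)$ carrying $\ker\sigma_e$ onto $\ker\sigma_e^-$ for every $e\in X$.
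\end{proposition}
\begin{proof}
The rank is $q$. By downward induction on $k$ we construct isomorphisms
\[
\varphi_k:\cT(D)/\cI_k\to\cT^-(D)/\cI_k^-,\qquad -1\le k\le q-1,
\]
matching $\ker\sigma_f$ with $\ker\sigma_f^-$ for all $f$ of rank greater than $k$. For $k=q-1$ both sides are $C(\Sh(D))$, and we take the identity. Suppose that $\varphi_k$ is given, with $k\ge0$, and put $Y=X_k$.

{\bf Step 1: passing to families.} The pairs $(H^2(\Sh_e),\cT(D_e))$, $e\in Y$, form a family of extensions $(\cH,E)$. Their conjugates form a family $(\cH^-,E^-)$. Every tripotent of rank greater than $k$ dominates one in $Y$, so the $\sigma_e$, $e\in Y$, embed $\cT(D)/\cI_{k-1}$ in $E$. By Theorem \ref{th:up} this embedding takes $\cI_k/\cI_{k-1}$ onto $\cK(\cH)$. Thus $\cT(D)/\cI_k$ is a subalgebra of $Q=E/\cK(\cH)$, whose preimage in $E$ is $\cT(D)/\cI_{k-1}$. It surjects onto every fiber, so together with $C(Y)$ it generates $Q$. The same holds on the conjugate side.

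The fiber $Q_e=\cT(D_e)/\cK$ is the quotient of $\cT(D)$ by $\bigcap_{f>e}\ker\sigma_f$. Hence $\varphi_k$ induces isomorphisms $Q_e\to Q^-_e$ which match the primitive ideals labeled by the same tripotents. The rule $\sum\chi_ia_i\mapsto\sum\chi_i\varphi_k(a_i)$, for $\chi_i\in C(Y)$, is then isometric in every fiber. It extends to a $C(Y)$-linear isomorphism $\varphi:Q\to Q^-$.

It suffices to lift $\varphi$ to a $C(Y)$-linear isomorphism $E\to E^-$ matching the ideals of compact operators. Such a lift restricts to an isomorphism $\varphi_{k-1}$. This matches the kernels labeled by $e\in Y$ by $C(Y)$-linearity, and the others because it induces $\varphi_k$.

{\bf Step 2: the class $\kappa$.} Let $N$ be the vector bundle over $Y$ with fibers $V_0(e)$. Its rank $n=(p-k)(q-k)$ is even, since the two factors have opposite parity.

A point $e\in Y$ is a partial isometry $\bC^q\to\bC^p$, and $V_0(e)=\operatorname{Hom}(\ker e,\ker e^*)$. If $R$ is the bundle $\ker e$, the bundle $\ker e^*$ has class $[R]+(p-q)$. So
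\[
[N]=[\End R]+(p-q)[R^*]=1+[M]\quad\text{in }K^0(Y)
\]
for a genuine vector bundle $M$, because $R\ne0$ and the scalars split off $\End R$. Thus the polynomial $\sum_j[\Lambda^jN]t^j$ equals $(1+t)\sum_j[\Lambda^jM]t^j$, and vanishes at $t=-1$. We can therefore fix a bundle isomorphism
\[
\omega:\Lambda^{\rm odd}N\oplus\bC^l\to\Lambda^{\rm even}N\oplus\bC^l .
\]

Let $x$ be an odd invertible section of $Q\otimes\End\Lambda^*N$, with even-to-odd part $x_0$. Then $\omega\circ(x_0\oplus1)$ is an automorphism of a finitely generated projective $Q$-module, and so defines a class $\kappa(x)\in K_1(Q)$. The same applies to $Q^-$.

The operators of Lemma \ref{le:dirac} for the domains $D_e$ are constant in the local trivializations. They define invertible sections $\dir$ and $\dir^-$ over $Q$ and $Q^-$ respectively. Put $\kappa=\kappa(\dir)$ and $\kappa^-=\kappa(\dir^-)$. By Lemma \ref{le:dirac}(2), and because $n$ is even, both operators have their kernels in even degree. Hence
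\begin{equation}\label{eq:ind}
\ind_{\cH}\kappa=[L],\quad\text{where }L=\Lambda^nN,\qquad\ind_{\cH^-}\kappa^-=1 .
\end{equation}
Each $\kappa_e$ has index one, so condition (a) of Proposition \ref{pr:bdf} holds by Theorem \ref{th:k}.

{\bf Step 3: $\varphi_*\kappa=\kappa^-$.} In each fiber $\varphi$ is unital and respects the labels of primitive ideals. So $(\varphi\otimes\mathrm{id})(\dir)$ satisfies the conjugate version of \eqref{eq:anti} for every $D_e$, as does $\dir^-$. That condition is convex. By Lemma \ref{le:dirac}(1) the segment joining $(\varphi\otimes\mathrm{id})(\dir)$ to $\dir^-$ consists of odd self-adjoint elements which are invertible in every fiber, and hence invertible. The claim follows.

{\bf Step 4: twisting.} Let $E^-$ act on $\cH^-\otimes L$ through the first factor. Since $L$ is a line bundle, this is again a family of extensions, with the same ideal of compact operators and the same quotient $Q^-$. Its index map is $[L]\cdot\ind_{\cH^-}$. By \eqref{eq:ind} and Step 3,
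\[
\ind_{\cH^-\otimes L}\varphi_*\kappa=[L]=\ind_{\cH}\kappa .
\]
Proposition \ref{pr:bdf} now supplies the lift required in Step 1. This completes the induction, and $\varphi_{-1}$ is the isomorphism we seek.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It is clear that (1) implies (2).

{\bf (2) implies (3).} A lift $\alpha$ induces a homeomorphism $X(D)\to X(D')$ extending $h$, which we again call $h$. It has the form $\prod h_i$ described in Theorem \ref{th:spec}.

Fix $i$. Choose a tripotent $e=(e_1,\dots,e_s)$ with $e_j$ maximal for $j\ne i$, and with $e_i$ of rank one less than $D_i$. Then $D_e$ and $D'_{h(e)}$ are balls of the same complex dimension $m$, and $\alpha$ descends to an isomorphism
\[
\cT(D_e)\otimes\cK\to\cT(D'_{h(e)})\otimes\cK .
\]
This lifts the restriction of $h_i$ to the sphere $\partial F_{e_i}$. By Lemma \ref{le:ball} that restriction preserves orientation.

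If $D_i$ has rank one we have obtained (a). Otherwise $h_i$ comes from a holomorphic or antiholomorphic bijection, and the first case is (b). An antiholomorphic bijection restricts to one between the $m$-dimensional faces $F_{e_i}$ and $F_{h_i(e_i)}$, and has degree $(-1)^m$ on their boundaries. So $m$ is even, and Lemma \ref{le:table} gives (c).

{\bf (3) implies (1).} Lifts can be composed and tensored, so it suffices to treat one factor. Cases (a) and (b) are Lemmas \ref{le:ball} and \ref{le:hol}. In case (c), composing with biholomorphisms reduces us to $h=\theta$ on $D=I_{p,q}$ with $p>q$. The unitary $\xi\mapsto\xi\circ\theta$ maps $\overline{H^2}$ onto $H^2$, and gives an isomorphism $\cT^-(D)\to\cT(D)$ with $T^-_g\mapsto T_{g\circ\theta}$. Its composite with the isomorphism of Proposition \ref{pr:conj} lifts $\theta$.
\end{proof}

In particular the two inclusions of \cite[Theorem 3.3]{chi} are always equalities. We end with an intrinsic description of the exceptional domains.

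\begin{corollary}
The algebra $\cT(D)$ has an anti-automorphism preserving every primitive ideal if and only if every irreducible factor of $D$ is isomorphic to some $I_{p,q}$ with $p-q$ odd.
\end{corollary}
\begin{proof}
Take $\theta$ to be a product of conjugations of the factors. Composing the antilinear automorphism of Lemma \ref{le:hol} with the adjoint gives an anti-automorphism inducing $\theta$. By Lemma \ref{le:order}(3), the anti-automorphism in the statement thus exists exactly when $\theta$ lifts. By the proof of Theorem \ref{th:main}, that happens exactly when the rank-one faces of every factor have even dimension. Now apply Lemma \ref{le:table}.
\end{proof}

\appendix
\section{Faces of rank one}\label{se:a}

Let $D$ be irreducible of rank $r$ and $e\in X_{r-1}$. Then $D_e$ is a ball of complex dimension $m=b+1$, where $b$ is the characteristic multiplicity that vanishes in the tube case. The classification (e.g. \cite[\S4]{loos}, \cite{up-bk}) gives the following values.
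\begin{center}
\begin{tabular}{|c|c|c|}
\hline
type & rank & $m$\\ \hline
$I_{p,q}$, $p\ge q\ge1$ & $q$ & $p-q+1$\\ \hline
$II_{2q}$ ($q\ge3$), $III_q$ ($q\ge2$) & $q$ & $1$\\ \hline
$II_{2q+1}$, $q\ge2$ & $q$ & $3$\\ \hline
$IV_n$, $n\ge5$ & $2$ & $1$\\ \hline
$V$ & $2$ & $5$\\ \hline
$VI$ & $3$ & $1$\\ \hline
\end{tabular}
\end{center}
Inspecting the last column proves

\begin{lemma}\label{le:table}
The rank-one faces of an irreducible domain $D$ have even complex dimension if and only if $D\cong I_{p,q}$ with $p-q$ odd.\qed
\end{lemma}

\end{document}
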